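\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the commutator estimates in $W^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a self-adjoint locally measurable operator affiliated with a
$W^*$-algebra $\M$. Ber and Sukochev found a central self-adjoint $c_0$ such
that, for each $\varepsilon>0$, some self-adjoint unitary
$u_\varepsilon\in\M$ satisfies
$|[a,u_\varepsilon]|\geq(1-\varepsilon)|a-c_0|$. For finite algebras and for
purely infinite $\sigma$-finite algebras they obtained an exact identity. We
give a short proof of both assertions in full generality, using only textbook
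facts about projections, the spectral theorem and the monotonicity of the
square root.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a $W^*$-algebra with center $Z(\M)$. The norm of the inner
derivation $\delta_a=[a,\cdot]$, $a\in\M$, is twice the distance from $a$ to
$Z(\M)$ \cite{Zs}. For self-adjoint $a$ one may ask for more: does the modulus
of a single commutator $[a,u]$ dominate $|a-c|$, as an operator, for some
central $c$? Such an inequality carries information about every ideal of $\M$,
closed or not, and it makes sense for $a$ in the algebra $LS(\M)$ of locally
measurable operators.

A.~F.~Ber and F.~A.~Sukochev answered this question for factors in \cite{BS1}
and for all $W^*$-algebras in \cite{BS2}. Earlier estimates of this kind are in
\cite[Section 5]{BdPS}. Related estimates were later obtained for normal
operators in factors \cite{BBS} and for generalized derivations \cite{HPSX}.

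The proof in \cite{BS2} takes some twenty lemmas. It constructs $c_0$ as a
supremum in the lattice of central self-adjoint operators and analyses the
spectral projections of $a$ at $c_0$. It then pairs spectral subspaces by an
induction with center-valued thresholds. The induction has three cases,
according to which projections are finite, and it rests on a separate
construction of projections that commute with $a$ and lie in a given
equivalence class. The purpose of this note is to prove the following theorem
without these steps.

\begin{theorem}\label{main}
Let $a$ be a self-adjoint element of $LS(\M)$, where $\M$ is a $W^*$-algebra.
\begin{enumerate}[(i)]
\item Suppose that $\M$ is finite, or is purely infinite and $\sigma$-finite.
Then there are a self-adjoint $c_0\in Z(LS(\M))$ and a self-adjoint unitary
$u_0\in\M$ with
\begin{equation}\label{exact}
|[a,u_0]|=|a-c_0|+u_0|a-c_0|u_0.
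\end{equation}
\item For arbitrary $\M$ there is a self-adjoint $c_0\in Z(LS(\M))$ such that
each $\varepsilon>0$ admits a self-adjoint unitary $u_\varepsilon\in\M$ with
\begin{equation}\label{approx}
|[a,u_\varepsilon]|\geq(1-\varepsilon)
\bigl(|a-c_0|+u_\varepsilon|a-c_0|u_\varepsilon\bigr).
\end{equation}
In particular, $|[a,u_\varepsilon]|\geq(1-\varepsilon)|a-c_0|$.
\end{enumerate}
\end{theorem}

Part (i) and the last inequality make up \cite[Theorem 1]{BS2}. The two-term
form \eqref{approx} comes out of our argument at no extra cost, but we do not
claim it as new: see \cite[Theorem B.1]{BHS}, which we quote from the
introduction of \cite{BBS}.

Three changes shorten the proof. First, an approximate central median of $a$
is enough, and the spectral theorem provides one directly. Second, in a properly
infinite algebra there is, locally on the center, a simple alternative: either
\eqref{exact} can be achieved, or $a$ minus its median behaves like a compact
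operator. Third, in the latter case we round the operator to one with countable
spectrum \emph{before} pairing subspaces. The pairing is then a single
induction with no cases, and the rounding error is absorbed by estimating
$|[a,u]|^2$ and taking a square root.

The use of a median, the exact identity of Lemma \ref{swap}, the absorption
property in Lemma \ref{small}, and the idea of pairing each spectral value with
much smaller ones all come from \cite{BS1,BS2}; for the first two see also
\cite{BdPS}. The projections that we call small are those of the strong radical
(cf.\ \cite{Hal}). Lemma \ref{diag} is a form of the familiar Riesz
decomposition of projections. Rounding to a geometric scale is a standard
device, and a version of it is used in \cite[Section 4]{HPSX} to estimate
singular values in factors. Everything we need from this list is proved below.

\begin{remark}
The factor $1-\varepsilon$ cannot be dropped, even from the one-term
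inequality, when $\M$ is an infinite semifinite $\sigma$-finite factor
\cite[Theorem 1]{BS1}.
\end{remark}

\section{Preliminaries}\label{preliminaries}

We represent $\M$ as a von Neumann algebra on a Hilbert space $H$. A
\emph{symmetry} is a self-adjoint unitary. The left and right supports of $x$
are $\mathbf{l}(x)$ and $\mathbf{r}(x)$, and the spectral measure of a
self-adjoint $x$ is $e^x$. For projections we write $e^\perp=\one-e$, and
$\sim$, $\preceq$ denote Murray--von Neumann equivalence and subequivalence.

A closed densely defined operator $x$ affiliated with $\M$ is
\emph{measurable} if $e^{|x|}(\lambda,\infty)$ is finite for some $\lambda>0$.
It is \emph{locally measurable} if there are central projections
$z_n\uparrow\one$ such that every $xz_n$ is measurable. With closed sums and
products, these operators form $*$-algebras $S(\M)\subset LS(\M)$. They are
ordered by the cone of positive self-adjoint operators, and $x\leq y$ implies
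$w^*xw\leq w^*yw$. Every self-adjoint operator affiliated with $Z(\M)$ belongs
to the center $Z(LS(\M))$.

The proof of Theorem \ref{main} uses the following standard facts.

\begin{enumerate}[(F1)]
\item Equivalence is additive over orthogonal families, $e\preceq f\preceq e$
implies $e\sim f$, and $\mathbf{l}(x)\sim\mathbf{r}(x)$. Given projections
$e,f$, there is a largest central projection $z$ with $ze\preceq zf$, and it
satisfies $z^\perp f\preceq z^\perp e$ \cite[Sections 6.1, 6.2]{KR}.

\item $\M$ is the direct sum of a finite and a properly infinite algebra. The
sum of two orthogonal finite projections is finite. A properly infinite
projection $f$ is the sum of two projections equivalent to $f$
\cite[Section 6.3]{KR}.

\item In a purely infinite $\sigma$-finite algebra, each projection is
equivalent to its central support \cite[Proposition 2.2.14]{Sak}.

\item A finite algebra has a normal center-valued trace $\tau$ with
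$\tau(\one)=\one$, and $e\preceq f$ if and only if $\tau(e)\leq\tau(f)$
\cite[Theorems 8.2.8, 8.4.3]{KR}.

\item If $0\leq x\leq y$ in $LS(\M)$, then $x^{1/2}\leq y^{1/2}$
(cf.\ \cite[Corollary 2.2.28]{DPS}).
\end{enumerate}

Fact (F5) reduces to the bounded case: for $\eta>0$ take square roots in
$(y+\eta\one)^{-1}\leq(x+\eta\one)^{-1}$ and invert, to get
$x^{1/2}\leq(y+\eta\one)^{1/2}\leq y^{1/2}+\eta^{1/2}\one$.

\section{Applications to derivations}\label{applications}

All the applications in \cite[Section 3]{BS2} are deduced from Theorem
\ref{main}. We recall the basic one, with its argument from that paper.

\begin{corollary}
Every derivation $\delta$ of $\M$ with values in a two-sided ideal $I$ of $\M$
has the form $\delta_a$ with $a\in I$.
\end{corollary}

\begin{proof}
By \cite[Theorem 4.1.6]{Sak}, $\delta=\delta_{a_1+ia_2}$ with self-adjoint
$a_1,a_2\in\M$. The ideal $I$ is self-adjoint, and $|x|\leq|y|$ with $y\in I$
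implies $x\in I$ \cite[I.1.6]{Dix}. The first property gives
$[a_k,\M]\subset I$. Theorem \ref{main} provides central $c_k$ and symmetries
$u_k$ with $|a_k-c_k|\leq2|[a_k,u_k]|$. Hence $a_k-c_k$ is bounded and lies in
$I$. Take $a=(a_1-c_1)+i(a_2-c_2)$.
\end{proof}

\section{The outline of the proof of Theorem \ref{main}}\label{outline}

Two model cases show how the symmetries are built.

\begin{example}\label{ex1}
Let $\M=M_n(\mathbb{C})$ and let $c_0$ be a median of the eigenvalues of $a$.
The positive and negative spectral subspaces of $a-c_0\one$ have dimension at
most $n/2$. So the smaller can be enlarged, inside the kernel, to the dimension
of the larger. A symmetry exchanging the two resulting subspaces satisfies
\eqref{exact}.
\end{example}

\begin{example}\label{ex2}
Let $a\in B(\ell_2)$ be diagonal, with real entries $\mu_n\to0$, and let
$0<\delta<1$. Repeatedly take the first unused index $n$ with $\mu_n\neq0$ and
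pair it with an unused $m$ such that $|\mu_m|\leq\delta|\mu_n|$. This is
possible because only finitely many $m$ are excluded at each step. Let $u$
exchange the paired basis vectors and fix the others. On each pair, $|[a,u]|$
equals $|\mu_n-\mu_m|\geq\frac{1-\delta}{1+\delta}(|\mu_n|+|\mu_m|)$.
\end{example}

Lemmas \ref{swap} and \ref{median} extend Example \ref{ex1}, and Lemmas
\ref{small}--\ref{compact} extend Example \ref{ex2}. In the second extension,
small projections play the role of finite sets of indices. The obstacle is that
a projection need not be equivalent to one commuting with $a$: an operator
without eigenvalues commutes with no projection of rank one. Lemma \ref{diag}
shows that this obstacle disappears for operators with countable spectrum,
which is why we round.

\section{The proof of Theorem \ref{main}}\label{proof}

If $u$ is a symmetry, $c$ is central and $b=a-c$, then $[a,u]=u(ubu-b)$.
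Therefore
\begin{equation}\label{modulus}
|[a,u]|=|[b,u]|=|b-ubu|.
\end{equation}
If $p,q$ are orthogonal projections with $p=v^*v$ and $q=vv^*$, then
$u=v+v^*+(p+q)^\perp$ is a symmetry with $upu=q$.

\begin{lemma}\label{swap}
Let $b=b^*\in LS(\M)$. Suppose that $p\geq e^b(0,\infty)$ and
$q\geq e^b(-\infty,0)$ are orthogonal equivalent projections. Then
$|[b,u]|=|b|+u|b|u$ for some symmetry $u\in\M$.
\end{lemma}

\begin{proof}
Take a symmetry $u$ with $upu=q$. The positive operators $x=b_++ub_-u$ and
$y=b_-+ub_+u$ are supported under $p$ and $q$ respectively, and $b-ubu=x-y$.
Hence $|b-ubu|=x+y=|b|+u|b|u$.
\end{proof}

\begin{lemma}\label{median}
Let $a=a^*\in LS(\M)$ satisfy
$e^{|a|}(\lambda,\infty)\preceq e^{|a|}[0,\lambda]$ for some $\lambda>0$. Then
there is $c=c^*\in Z(\M)$ such that, for $b=a-c$ and all $t>0$,
\begin{equation}\label{med}
e^b(t,\infty)\preceq e^b(-\infty,t],\qquad
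e^b(-\infty,-t]\preceq e^b(-t,\infty).
\end{equation}
\end{lemma}

\begin{proof}
For $s\in\mathbb{R}$ let $z_s$ be the largest central projection satisfying the
first of the relations
\begin{equation}\label{cuts}
z_se^a(s,\infty)\preceq z_se^a(-\infty,s],\qquad
z_s^\perp e^a(-\infty,s]\preceq z_s^\perp e^a(s,\infty).
\end{equation}
The second then holds by (F1), and $z_s$ increases with $s$. By the hypothesis,
$z_s=\one$ for $s\geq\lambda$, and $e^a(-\infty,s]\preceq e^a(s,\infty)$ for
$s<-\lambda$. So we may redefine $z_s=0$ for $s<-\lambda$ without losing
\eqref{cuts}. Let $c\in Z(\M)$ be the self-adjoint element with spectral
resolution $e^c(-\infty,s]=\bigwedge_{r>s}z_r$. Then
$$e^c(-\infty,s)\leq z_s\leq e^c(-\infty,s].$$

Fix $t>0$. For $w=e^c[s-t,s)\leq z_s$, the joint functional calculus of $a$ and
$c$, together with \eqref{cuts}, gives
$$we^b(t,\infty)\leq we^a(s,\infty)\preceq we^a(-\infty,s]\leq we^b(-\infty,t].$$
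For $w=e^c(s,s+t]\leq z_s^\perp$ it gives
$$we^b(-\infty,-t]\leq we^a(-\infty,s]\preceq we^a(s,\infty)\leq we^b(-t,\infty).$$
Summing each of these over $s\in t\mathbb{Z}$ yields \eqref{med}.
\end{proof}

Call a projection $e$ in a properly infinite algebra \emph{small} if
$ze\nsim z$ for every nonzero central projection $z$. Finite projections are
small. If $f$ is small and $e\preceq f$, then $e$ is small.

\begin{lemma}\label{small}
Let $\M$ be properly infinite. If $e$ is small, then $e^\perp\sim\one$. The sum
of two orthogonal small projections is small.
\end{lemma}

\begin{proof}
Let $e,f$ be orthogonal projections with $e+f\sim\one$. We claim that
$e\preceq f$ implies $f\sim\one$. Indeed, if $z$ is central and $zf$ is finite,
then so is $z\sim ze+zf$, and $z=0$. Thus $f$ is properly infinite. Writing
$f=f_1+f_2$ with $f_1\sim f_2\sim f$, we get $\one\sim e+f\preceq f_1+f_2=f$.

Now suppose instead that $e$ is small. Choose a central projection $z$ with
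$zf\preceq ze$ and $z^\perp e\preceq z^\perp f$. The claim, applied in $z\M$,
gives $ze\sim z$, so $z=0$. Hence $e\preceq f$ and $f\sim\one$.

Taking $f=e^\perp$ proves the first assertion. If $e,f$ are orthogonal and
small and $z(e+f)\sim z$ for a central projection $z$, the preceding paragraph,
applied in $z\M$, gives $zf\sim z$. So $z=0$.
\end{proof}

\begin{lemma}\label{diag}
Let $e_0,e_1,\dots\in\M$ be orthogonal projections with sum $\one$, and call a
projection \emph{diagonal} if it commutes with every $e_n$. If $f$ is diagonal
and $p\preceq f$, then $p\sim q$ for some diagonal $q\leq f$.
\end{lemma}

\begin{proof}
We may assume that $p\leq f$. Put $r_{-1}=0$,
$r_n=\mathbf{r}((e_0+\dots+e_n)p)$ and $g_n=r_n-r_{n-1}$. Then $r_n\uparrow p$,
so $p=\sum_ng_n$. A nonzero vector of $g_nH$ is annihilated by
$e_0+\dots+e_{n-1}$ but not by $e_0+\dots+e_n$, hence not by $e_n$. Therefore
$$g_n=\mathbf{r}(e_ng_n)\sim\mathbf{l}(e_ng_n)\leq e_nf.$$
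Take $q=\sum_n\mathbf{l}(e_ng_n)$.
\end{proof}

\begin{lemma}\label{compact}
Let $\M$ be properly infinite and let $b=b^*\in LS(\M)$. Suppose that
$e^{|b|}(t,\infty)$ is small for every $t>0$. Then for each $\varepsilon>0$
there is a symmetry $u\in\M$ with $|[b,u]|\geq(1-\varepsilon)(|b|+u|b|u)$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon<1$. Put $\delta=\varepsilon/5$.

\smallskip
\emph{Rounding.} List the numbers $\pm(1-\delta)^m$, $m\in\mathbb{Z}$, in any
order as $\lambda_1,\lambda_2,\dots$. Put
$$e_0=e^b\{0\},\qquad
e_n=e^b\{\theta\lambda_n:\ 1-\delta<\theta\leq1\},\qquad
d=\sum_{n\geq1}\lambda_ne_n.$$
The projections $e_0,e_1,\dots$ are orthogonal with sum $\one$, and $b=kd$,
where $k$ is a Borel function of $b$ with $(1-\delta)\one\leq k\leq\one$. In
particular $d\in LS(\M)$ and $|b|\leq|d|$. For $t>0$ the projection
$e^{|d|}(t,\infty)\leq e^{|b|}((1-\delta)t,\infty)$ is small. Projections that
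are diagonal with respect to $(e_n)$ commute with $d$.

\smallskip
\emph{Pairing.} We choose pairwise orthogonal small diagonal projections
$p_1,q_1,p_2,q_2,\dots$ (possibly zero) by induction. At step $n$, let $s$ be
the sum of those already chosen; it is small by Lemma \ref{small}. Put
$$g=e^{|d|}(\delta|\lambda_n|,\infty),\qquad p_n=e_ns^\perp,\qquad
f=g^\perp s^\perp.$$
The projections $p_n$ and $f$ are diagonal, and $p_n\leq g$ is small. Since
$f^\perp=s+gs^\perp$ is small, $f\sim\one$. By Lemma \ref{diag} there is a
diagonal $q_n\leq f$ with $q_n\sim p_n$. It is small and orthogonal to $s$ and
$p_n$, which completes the step.

Write $p=\sum p_n$, $q=\sum q_n$ and $r=p+q$. By construction $e_n\leq r$ for
all $n\geq1$, so
\begin{equation}\label{pairs}
dp_n=\lambda_np_n,\qquad \|dq_n\|\leq\delta|\lambda_n|,\qquad dr^\perp=0.
\end{equation}
Choose $v_n\in\M$ with $v_n^*v_n=p_n$ and $v_nv_n^*=q_n$. Then
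$u=\sum(v_n+v_n^*)+r^\perp$ is a symmetry with $up_nu=q_n$ for all $n$.

\smallskip
\emph{The estimate.} Define
$$h=\sum|\lambda_n|(p_n+q_n),\qquad
j=\sum\operatorname{sgn}(\lambda_n)p_n,\qquad
y=\sum|\lambda_n|^{-1}dq_n.$$
Here $h=|d|p+u|d|pu$ belongs to $LS(\M)$, commutes with $u$, and satisfies
$h=rh$. By \eqref{pairs}, $\|y\|\leq\delta$, $\|j+y\|\leq1$ and $d=(j+y)h$.
Hence $b=xh$, where $x=k(j+y)\in\M$ and
$$\|x-j\|\leq\|(k-\one)(j+y)\|+\|y\|\leq2\delta.$$
It follows that $b-ubu=wh$, where $w=x-uxu$. The operator $w$ is within
$4\delta$ in norm of
$$j-uju=\sum\operatorname{sgn}(\lambda_n)(p_n-q_n),$$
which is isometric on $rH$. Thus $rw^*wr\geq(1-4\delta)^2r$, and
$$|b-ubu|^2=hw^*wh\geq(1-4\delta)^2h^2.$$
By \eqref{modulus} and (F5), $|[b,u]|\geq(1-4\delta)h$.

Finally, \eqref{pairs} gives $|b|\leq|d|\leq(p+\delta q)h$. Conjugating by $u$
gives $u|b|u\leq(q+\delta p)h$, so $|b|+u|b|u\leq(1+\delta)h$. Since
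$1-4\delta\geq(1-5\delta)(1+\delta)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each of (i) and (ii), it suffices to show that, whenever $\M\neq\{0\}$, the
assertion holds for $za$ in $z\M$ for \emph{some} nonzero central projection
$z$. Indeed, the hypotheses pass to direct summands, so a maximal orthogonal
family $(z_i)$ of such projections then has sum $\one$. The direct sum of the
corresponding central elements is self-adjoint and affiliated with $Z(\M)$, so
it lies in $Z(LS(\M))$. The direct sum of the symmetries (for a given
$\varepsilon$) is a symmetry. An equality or inequality in $LS(\M)$ holds as
soon as it holds under every $z_i$.

We may therefore pass to a nonzero direct summand whenever convenient. In
particular, we may assume that $\M$ is finite or properly infinite. Note also
that \eqref{exact} implies \eqref{approx}.

\smallskip
\emph{Let $\M$ be finite.} Since $\tau(e^{|a|}(n,\infty))\downarrow0$, after
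passing to a summand we have $\tau(e^{|a|}(\lambda,\infty))\leq\one/2$ for some
$\lambda>0$. By (F4), Lemma \ref{median} applies and gives $c$ and $b=a-c$. Put
$e_+=e^b(0,\infty)$ and $e_-=e^b(-\infty,0)$. Taking traces in \eqref{med} and
letting $t\downarrow0$, we obtain $\tau(e_\pm)\leq\one/2$. Passing to a
summand, and replacing $(a,c)$ by $(-a,-c)$ if necessary, we may assume that
$e_-\sim f\leq e_+$ for some projection $f$. Then
$$\tau(e_+-f)=\tau(e_+)-\tau(e_-)\leq\one-\tau(e_+)-\tau(e_-)=\tau(e^b\{0\}),$$
so $e_+-f\sim g$ for some $g\leq e^b\{0\}$. Lemma \ref{swap} with $p=e_+$ and
$q=e_-+g$ gives \eqref{exact} with $c_0=c$.

\smallskip
\emph{Let $\M$ be properly infinite.} After passing to a summand, $a$ is
measurable. Then some $e^{|a|}(\lambda,\infty)$ is finite, hence small, and its
complement is equivalent to $\one$. Again Lemma \ref{median} gives $c$ and
$b=a-c$.

Suppose that $e^b(t,\infty)$ is not small for some $t>0$. Passing to a summand,
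we have $e^b(t,\infty)\sim\one$, and then $e^b(-\infty,t]\sim\one$ by
\eqref{med}. Lemma \ref{swap}, applied to $b-t\one$ and these two projections,
gives \eqref{exact} with $c_0=c+t\one$. In the same way, if $e^b(-\infty,-t]$
is not small for some $t>0$, we get \eqref{exact} on a summand with
$c_0=c-t\one$.

Otherwise $e^{|b|}(t,\infty)$ is small for every $t>0$ by Lemma \ref{small},
and Lemma \ref{compact} gives (ii) with $c_0=c$. If in addition $\M$ is purely
infinite and $\sigma$-finite, then by (F3) its only small projection is $0$.
Hence $b=0$, and \eqref{exact} holds with $u_0=\one$.
\end{proof}

\end{document}
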